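\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Yt}{\widetilde{\mathcal{Y}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{A short proof of the Weyl group symmetry of $q$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Hernandez proved that the Weyl group of a simple Lie
algebra acts on a completion of the ring $\Y$ in which $q$-characters
take their values, and that the invariants in $\Y$ form the ring of
$q$-characters. We give a short proof of both statements, the same in
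all types. Every relation of the Weyl group follows from one elementary
lemma: an endomorphism that does not raise degrees is the identity as
soon as each monomial is the leading term of a fixed series. The
invariants are found by comparing poles in a single variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The characters of finite-dimensional representations of a complex
simple Lie algebra $\g$ span the invariants of the Weyl group $W$ in
the group ring of the weight lattice. For the quantum affine algebra
$U_q(\widehat{\g})$, with $q\in\C^\times$ not a root of unity,
characters are refined by the $q$-characters of Frenkel and Reshetikhin
\cite{FR}. These embed the Grothendieck ring of finite-dimensional
type~1 representations into a ring of Laurent polynomials,
$$
\chi_q:\operatorname{Rep}U_q(\widehat{\g})\hookrightarrow
\Y=\Z[Y_{i,a}^{\pm1}]_{i\in I,\,a\in\C^\times},
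$$
where $I$ labels the simple roots of $\g$.

Frenkel and Hernandez \cite{FH} showed that the image of $\chi_q$ is
also a ring of $W$-invariants. They attached a completion $\Yt^w$ of
$\Y$ to each $w\in W$ and defined explicit endomorphisms $\Theta_i$,
$i\in I$, of $\Pi=\bigoplus_w\Yt^w$. Their Theorem~3.4 states that
\emph{the $\Theta_i$ generate an action of $W$ on $\Pi$}, and their
Theorem~5.1 states that \emph{the $W$-invariant elements of $\Y$ form
the image of $\chi_q$}. Closely related operators had been introduced
by Inoue \cite{In}, who obtained a Weyl group action at roots of unity
from cluster mutations.

Most of the work in \cite{FH} goes into the braid relations. They are
reduced to rank two, and $\Pi$ is enlarged by new variables
$\Psi_{i,a}$. For each of the types $A_2$, $B_2$, $G_2$, a chain of
auxiliary $q$-difference equations (ten for $G_2$) gives the shape of
the two sides of the relation on these variables. The two sides are
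then identified as the unique solution of that shape of the
generalized $TQ$-relations. Zeitlin \cite{Z} has recently given a
geometric proof on a lattice of spectral parameters, in which the
relations come from an algebraic group acting on discrete universal
Wronskians. It uses the discrete Miura transformation, twisted by a
diagram automorphism when $\g$ is not simply-laced.

The proof given here is as follows. A product $\Phi$ of the $\Theta_i$
whose image in $W$ is trivial maps $\Yt^e$ to itself without raising
degrees. It fixes the fundamental $q$-characters
$$
F_{j,a}=Y_{j,a}+(\text{terms of lower weight}).
$$
These are invertible in $\Yt^e$, and by triangularity \emph{the Laurent
polynomials in the $F_{j,a}$ are dense in $\Yt^e$}. So $\Phi$ is the
identity on $\Yt^e$, and conjugation gives the same on the other
summands. The relations $\Theta_i^2=\operatorname{Id}$ follow from the
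same density argument.

The idea that the invariance of the $F_{j,a}$ should force the braid
relations is due to Frenkel and Hernandez \cite[Section~4.6]{FH}.
Approximation by elements with prescribed leading terms is also a
standard device, familiar from symmetric polynomials and from
expansions in theta functions \cite[Section~6]{GHKK}. Our observation
is that once the two are combined, nothing needs to be known about the
shape of $\Phi(Y_{j,a})$. The variables $\Psi_{i,a}$, the
$TQ$-relations, the auxiliary equations and the reduction to rank two
all become unnecessary, and no product of the $\Theta_i$ is ever
computed.

For the invariants, \cite{FH} deforms $\Theta_i$ to a screening
operator. We instead determine the invariants of $\Theta_i$ in $\Y$
directly. The analogous problem for Inoue's action on a field of
rational functions was solved in \cite{IY} by computing degrees of
field extensions.

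Apart from the highest weight property of $F_{j,a}$, the only result on
$q$-characters that we use is the Frenkel--Mukhin description of the
image of $\chi_q$ \cite[Corollary~5.7]{FM}. It is an input to both
theorems in \cite{FH} as well (see the proofs of Lemma~4.6 and
Theorem~5.1 there). No result of \cite{FH} is assumed.

\medskip

Section~\ref{completions} recalls the completions and proves the
density lemma. Section~\ref{action} defines the $\Theta_i$, states the
first theorem and shows that the $\Theta_i$ are involutions. The
remaining relations are proved in Section~\ref{braid}, and the second
theorem in Section~\ref{invariants}. Section~\ref{explicit} is a
supplement: it shows that for the first theorem, a few explicit
identities can replace the appeal to \cite{FM}.

\section{Completions}\label{completions}

This section fixes notation and proves the lemma from which all the
relations will follow.

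\subsection{Weights and Laurent polynomials}

Let $C=(C_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, let $d_i$ be
the coprime positive integers with $d_iC_{ij}=d_jC_{ji}$, and put
$q_i=q^{d_i}$. We write $\alpha_i$, $\omega_i$ and $s_i$ for the simple
roots, fundamental weights and simple reflections. The weight lattice
$P$ is ordered by $\mu\le\lambda$ if
$\lambda-\mu\in\sum_i\Z_{\ge0}\alpha_i$; intervals for this order are
finite. Let $h:P\to\Z$ be the pairing with the sum of the positive
coroots, so that $h(\alpha_i)=2$.

Let $\M$ be the group of monomials of $\Y$, and let $\omega:\M\to P$ be
the weight homomorphism, $\omega(Y_{i,a})=\omega_i$. The monomial
$$
A_{i,a}=Y_{i,aq_i^{-1}}Y_{i,aq_i}
\prod_{j\ne i}\ \prod_{k=1}^{-C_{ji}}Y_{j,aq^{C_{ji}+2k-1}}^{-1}
$$
has weight $\alpha_i$. Put
\begin{equation}\label{XZ}
X_{i,a}=Y_{i,a}A_{i,aq_i}^{-1}=B_{i,a}Y_{i,aq_i^2}^{-1},
\qquad Z_{i,a}=Y_{i,a}+X_{i,a},
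\end{equation}
where $B_{i,a}$ is a monomial in the $Y_{j,b}$ with $j\neq i$. Let
$\K_i\subset\Y$ be the subring generated by all the $Z_{i,a}$ and all
the $Y_{j,a}^{\pm1}$ with $j\ne i$.

\subsection{Formal series}

\begin{defi}[{\cite[Section~2]{FH}}]
For $w\in W$, the ring $\Yt^w$ consists of the formal sums
$f=\sum_{m\in\M}c_m m$, $c_m\in\Z$, with two properties. Only finitely
many monomials of each weight occur in $f$. There is a finite set
$\Lambda\subset P$ such that every monomial $m$ occurring in $f$
satisfies $w\omega(m)\le\lambda$ for some $\lambda\in\Lambda$.

We put $\Pi=\bigoplus_{w\in W}\Yt^w$ and embed $\Y$ diagonally in
$\Pi$.
\end{defi}

The \emph{degree} of a monomial $m$ in $\Yt^w$ is the integer
$h(w\omega(m))$. A series $f\in\Yt^w$ has only finitely many monomials
of degree above any given bound. We denote the largest of its degrees
by $\deg f$, with $\deg0=-\infty$.

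We say that $f\in\Yt^w$ has \emph{leading monomial} $m$ if
$$
f=\pm m+\sum_{w\omega(m')<w\omega(m)}c_{m'}m'.
$$
Such an element is inverted by a geometric series. Thus the elements
that have a leading monomial form a multiplicative group $G^w$, and
taking the leading monomial is a group homomorphism $G^w\to\M$.

\subsection{Density of fixed elements}

\begin{lem}\label{density}
Let $\Phi$ be a ring endomorphism of $\Yt^w$ with
$\deg\Phi(f)\le\deg f$ for all $f$. If the leading monomials of the
$\Phi$-fixed elements of $G^w$ generate the group $\M$, then
$\Phi=\operatorname{Id}$.
\end{lem}

\begin{proof}
The fixed elements of $G^w$ form a subgroup, so every monomial is the
leading monomial of a fixed element. A nonzero series has finitely many
monomials of top degree. We can therefore lower its degree by
subtracting an integer combination of fixed elements. Repeating this,
for any $f\in\Yt^w$ and any $N$ we find a fixed element $g$ with
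$\deg(f-g)\le-N$. Then
$$
\Phi(f)-f=\Phi(f-g)-(f-g)
$$
has degree at most $-N$. Since $N$ is arbitrary, $\Phi(f)=f$.
\end{proof}

\section{The Weyl group action}\label{action}

We now recall the operators $\Theta_i$ from \cite{FH}, state the first
theorem, and prove the quadratic relations.

Define $\Sigma^w_{i,a}\in G^w$ by
$$
\Sigma^w_{i,a}=
\begin{cases}
1+A_{i,a}^{-1}+A_{i,a}^{-1}A_{i,aq_i^{-2}}^{-1}+\cdots
 &\text{if } w\alpha_i>0,\\[1mm]
-A_{i,aq_i^2}-A_{i,aq_i^2}A_{i,aq_i^4}-\cdots
 &\text{if } w\alpha_i<0.
\end{cases}
$$
In both cases
\begin{equation}\label{rec}
\Sigma^w_{i,a}=1+A_{i,a}^{-1}\Sigma^w_{i,aq_i^{-2}}.
\end{equation}
Let $\Theta_i^w:\Y\to\Yt^{ws_i}$ be the ring homomorphism given by
\begin{equation}\label{theta}
\Theta_i^w(Y_{i,a})=Y_{i,a}A_{i,aq_i^{-1}}^{-1}\,
\frac{\Sigma^{ws_i}_{i,aq_i^{-3}}}{\Sigma^{ws_i}_{i,aq_i^{-1}}},
\qquad \Theta_i^w(Y_{j,a})=Y_{j,a}\quad(j\ne i).
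\end{equation}

\begin{lem}[{cf.\ \cite[Lemma~3.2]{FH}}]\label{extend}
Applied term by term, $\Theta_i^w$ extends to a ring homomorphism
$\Yt^w\to\Yt^{ws_i}$, and $\deg\Theta_i^w(f)\le\deg f$.
\end{lem}

\begin{proof}
The fraction in \eqref{theta} has a leading monomial of weight $0$.
Hence $\Theta_i^w(Y_{j,a})$ has a leading monomial of weight
$\omega_j-\delta_{ij}\alpha_i=s_i\omega_j$. It follows that for
$m\in\M$, each monomial $m'$ of $\Theta_i^w(m)$ satisfies
$$
ws_i\,\omega(m')\le w\,\omega(m).
$$
Since intervals in $P$ are finite, only finitely many terms of a series
$f\in\Yt^w$ contribute to a given weight of its image. So the extension
is well defined and multiplicative. The same inequality shows that the
image lies in $\Yt^{ws_i}$, with the same set $\Lambda$, and gives the
bound on degrees.
\end{proof}

Let $\Theta_i$ be the ring endomorphism of $\Pi$ that acts on the
summand $\Yt^w$ by $\Theta_i^w$.

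\begin{thm}[{\cite[Theorem~3.4]{FH}}]\label{main1}
The assignment $s_i\mapsto\Theta_i$ defines an action of $W$ on $\Pi$
by ring automorphisms.
\end{thm}

The proof needs one computation, which goes back to
\cite[Propositions~4.13 and~4.14]{In} and \cite[Proposition~4.2]{FH}.

\begin{lem}\label{binomial}
With $U=Y_{i,a}/\Sigma^{ws_i}_{i,aq_i^{-1}}$, we have
\begin{equation}\label{shift}
\Theta_i^w(Y_{i,a})=Y_{i,a}-U,\qquad \Theta_i^w(X_{i,a})=X_{i,a}+U.
\end{equation}
In particular, $\Theta_i$ fixes every element of $\K_i$.
\end{lem}

\begin{proof}
Write $\Sigma_b=\Sigma^{ws_i}_{i,b}$. By \eqref{XZ}, \eqref{rec} and
\eqref{theta},
\begin{align*}
\Theta_i^w(Y_{i,a})&=U\,A_{i,aq_i^{-1}}^{-1}\Sigma_{aq_i^{-3}}
 =U\,(\Sigma_{aq_i^{-1}}-1)=Y_{i,a}-U,\\
\Theta_i^w(X_{i,a})&=X_{i,a}A_{i,aq_i}\Sigma_{aq_i}/\Sigma_{aq_i^{-1}}
 =U\,(1+A_{i,aq_i}^{-1}\Sigma_{aq_i^{-1}})=U+X_{i,a}.
\end{align*}
Adding the two lines shows that $Z_{i,a}$ is fixed.
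\end{proof}

\begin{prop}\label{involution}
We have $\Theta_i^2=\operatorname{Id}$.
\end{prop}

\begin{proof}
The map $\Theta_i^2$ preserves each $\Yt^w$ and does not raise degrees.
It fixes the $Y_{j,a}$ with $j\ne i$ and the $Z_{i,a}$. The leading
monomial of $Z_{i,a}$ is $Y_{i,a}$ if $w\alpha_i>0$, and
$B_{i,a}Y_{i,aq_i^2}^{-1}$ if $w\alpha_i<0$. In either case these
monomials and the $Y_{j,a}$, $j\neq i$, generate $\M$, so
Lemma~\ref{density} applies.
\end{proof}

\section{Braid group relations}\label{braid}

Here we obtain all the remaining relations at once, by applying
Lemma~\ref{density} to the fundamental $q$-characters. We use the
following facts, with $q$ not a root of unity as in \cite{FH}.

\begin{thm}[{\cite[Section~2.2 and Corollary~5.7]{FM}}]\label{FM}
\hfill
\begin{enumerate}
\item The $q$-character $F_{j,a}$ of the fundamental representation
with highest monomial $Y_{j,a}$ is the sum of $Y_{j,a}$ and of
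monomials of weights $<\omega_j$.
\item The image of $\chi_q$ is $\bigcap_{i\in I}\K_i$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Proposition~\ref{involution}, the $\Theta_i$ generate a group
$\Gamma$ of automorphisms of $\Pi$, each element of which is a product
$\Theta_{i_1}\cdots\Theta_{i_k}$. This product maps $\Yt^w$ onto
$\Yt^{wv^{-1}}$, where $v=s_{i_1}\cdots s_{i_k}$. Hence
$\Theta_i\mapsto s_i$ defines a surjective homomorphism $\Gamma\to W$.
We must show that its kernel $\Gamma_0$ is trivial.

An element of $\Gamma_0$ preserves $\Yt^e$ and does not raise degrees.
It fixes each $F_{j,a}$, by Theorem~\ref{FM}(2) and
Lemma~\ref{binomial}. The leading monomial of $F_{j,a}$ in $\Yt^e$ is
$Y_{j,a}$. By Lemma~\ref{density}, $\Gamma_0$ acts trivially on
$\Yt^e$. Since $\Gamma_0$ is normal in $\Gamma$, it also acts trivially
on $\gamma(\Yt^e)$ for every $\gamma\in\Gamma$. These are all the
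summands of $\Pi$.
\end{proof}

\section{Subring of $W$-invariants}\label{invariants}

We turn to the second theorem, which we deduce from a description of
the invariants of a single reflection.

\begin{thm}[{\cite[Theorem~5.1]{FH}}]\label{main2}
An element of $\Y\subset\Pi$ is $W$-invariant if and only if it lies in
the image of $\chi_q$. Thus the invariants in $\Y$ form a ring
isomorphic to $\operatorname{Rep}U_q(\widehat{\g})$.
\end{thm}

By Theorem~\ref{FM}(2), it suffices to prove the following.

\begin{prop}
The elements of $\Y$ fixed by $\Theta_i$ are exactly those of $\K_i$.
\end{prop}

\begin{proof}
One inclusion is Lemma~\ref{binomial}. For the other, let
$\theta=\Theta_i^{s_i}:\Y\to\Yt^e$, and let $f\in\Y$ satisfy
$\theta(f)=f$. We show that $f\in\K_i$ by induction on the number
$\nu(f)$ of parameters $b$ such that $Y_{i,b}$ has a negative exponent
in some monomial of $f$.

If no $Y_{i,b}$ occurs in $f$, then $f\in\K_i$. Otherwise, as $q$ is
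not a root of unity, we can choose $a$ so that $Y_{i,aq_i^2}$ occurs in
$f$ but no $Y_{i,aq_i^{2k}}$ with $k\ge2$ does. Let $R\subset\Yt^e$ be
the subring of series in which no $Y_{i,aq_i^{2k}}$ with $k\ge1$
occurs. The only variables with index $i$ in
$\Sigma^e_{i,bq_i^{-1}}$ are the $Y_{i,bq_i^{-2k}}$ with $k\ge0$.
Therefore $\theta(\Y\cap R)\subset R$, and
$U=Y_{i,a}/\Sigma^e_{i,aq_i^{-1}}$ is a unit of $R$.

Put $X=X_{i,a}=B_{i,a}Y_{i,aq_i^2}^{-1}$. Its powers are linearly
independent over $R$, and $f$ is a finite sum $\sum_k f_kX^k$ with
$f_k\in\Y\cap R$. By \eqref{shift},
$$
\sum_k f_kX^k=\sum_k\theta(f_k)(X+U)^k.
$$
The right side has no pole at $X=0$, so $f_k=0$ for $k<0$. Explicitly,
suppose that the lowest nonzero coefficient is $f_{-N}$ with $N>0$.
Multiplying by $X^N(X+U)^N$ and comparing constant terms in $R[X]$
gives $U^Nf_{-N}=0$, a contradiction.

Thus $f$ is a nonconstant polynomial in $X$, and $aq_i^2$ is one of the
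parameters counted by $\nu(f)$. Substituting $X=Z_{i,a}-Y_{i,a}$ gives
$$
f=\sum_{k\ge0}g_kZ_{i,a}^k,
$$
where each $g_k$ is a $\Z[Y_{i,a}]$-linear combination of the $f_l$.
Hence $g_k\in\Y\cap R$ and $\nu(g_k)<\nu(f)$. The powers of
$Z_{i,a}=X+Y_{i,a}$ are fixed by $\theta$ and linearly independent over
$R$, so $\theta(g_k)=g_k$. By induction $g_k\in\K_i$, and so
$f\in\K_i$.
\end{proof}

\section{Explicit invariants in rank two}\label{explicit}

The proofs above do not depend on this section. Its purpose is to show
that Theorem~\ref{main1} can also be checked with no representation
theory. Fix $i\ne j$. In place of Theorem~\ref{FM}, it is enough to
know the following.

\begin{enumerate}
\item[$(*)$] For each $a$, the ring $\K_i\cap\K_j$ contains elements
$Y_{i,a}(1+\cdots)$ and $Y_{j,a}(1+\cdots)$, where the dots are sums of
nonempty products of the $A_{i,b}^{-1}$ and $A_{j,b}^{-1}$.
\end{enumerate}

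Indeed, let $w$ be the shortest element of a coset
$w\langle s_i,s_j\rangle$, so that $w\alpha_i>0$ and $w\alpha_j>0$. In
$\Yt^w$ the elements in $(*)$ have leading monomials $Y_{i,a}$ and
$Y_{j,a}$. Both $\Theta_i$ and $\Theta_j$ fix these elements and the
$Y_{k,a}$ with $k\ne i,j$. By Lemma~\ref{density},
$\Gamma_0\cap\langle\Theta_i,\Theta_j\rangle$ acts trivially on
$\Yt^w$, and by conjugation on every summand indexed by the coset. This
gives the braid relation between $\Theta_i$ and $\Theta_j$.

If $C_{ij}=0$, then $Z_{i,a}$ and $Z_{j,a}$ satisfy $(*)$. Otherwise we
may assume that $C_{ij}=-1$ and $C_{ji}=-r$ with $r\in\{1,2,3\}$. We
first absorb the variables $Y_{k,b}$ with $k\ne i,j$. Let $\beta_n$ and
$\gamma_n$ be the factors of $B_{i,aq_j^n}$ and $B_{j,aq_j^n}$ in these
variables. Choose Laurent monomials $u_n,v_n$ ($n\in\Z$) in the same
variables with
$$
u_{n+1}=\gamma_nv_nv_{n+2},\qquad
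\beta_nu_nu_{n+2r}=v_{n+1}v_{n+3}\cdots v_{n+2r-1}.
$$
This is possible by recursion in both directions, since eliminating $u$
expresses $v_{n-1}v_{n+2r+1}$ through the intermediate $v$'s. Put
$x_n=u_nY_{i,aq_j^n}$ and $y_n=v_nY_{j,aq_j^n}$. Then
\begin{align*}
\bar x_n&:=u_nZ_{i,aq_j^n}
 =x_n+\frac{y_{n+1}y_{n+3}\cdots y_{n+2r-1}}{x_{n+2r}}\in\K_i,\\
\bar y_n&:=v_nZ_{j,aq_j^n}=y_n+\frac{x_{n+1}}{y_{n+2}}\in\K_j.
\end{align*}
The ring $\K_j$ also contains
\begin{align*}
D_n&:=\bar y_n\bar y_{n+2}-x_{n+1}
 =y_ny_{n+2}+x_{n+3}\bar y_n/y_{n+4},\\
E_n&:=D_n\bar y_{n+4}-x_{n+3}\bar y_n
 =y_ny_{n+2}y_{n+4}+x_{n+5}D_n/y_{n+6}.
\end{align*}

The identities below are checked by expanding. They are the known
fundamental $q$-characters of rank two (cf.\ \cite[Section~4.6]{FH}),
grouped so that the left side lies in $\K_i$ and the right side in
$\K_j$. For $r=1$,
$$
\bar x_0+\frac1{y_3}=x_0+\frac{\bar y_1}{x_2},\qquad
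y_0+\frac{\bar x_1}{y_2}=\bar y_0+\frac1{x_3}.
$$
For $r=2$,
$$
\bar x_0+\frac{y_1}{y_5}+\frac{\bar x_2}{y_3y_5}
=x_0+\frac{D_1}{x_4}+\frac1{x_6},\qquad
y_0+\frac{\bar x_1}{y_2}+\frac1{y_6}=\bar y_0+\frac{\bar y_4}{x_5}.
$$
For $r=3$,
\begin{multline*}
\bar x_0+\frac{y_1y_3}{y_7}
+\Bigl(y_1+\frac{\bar x_2}{y_3}\Bigr)
 \Bigl(\frac{\bar x_4}{y_5y_7}+\frac1{y_{11}}\Bigr)
+\frac{y_5}{y_9y_{11}}+\frac{\bar x_6}{y_7y_9y_{11}}\\
=x_0+\frac{E_1}{x_6}+\frac{\bar y_1\bar y_9}{x_{10}}+\frac{x_4}{x_8}
+\frac{E_5}{x_8x_{10}}+\frac1{x_{12}},
\end{multline*}
$$
y_0+\frac{\bar x_1}{y_2}+\frac{y_4}{y_8}+\frac{\bar x_5}{y_6y_8}
+\frac1{y_{12}}=\bar y_0+\frac{D_4}{x_7}+\frac{\bar y_{10}}{x_{11}}.
$$
In each expansion, every monomial is reached from the first one, $x_0$
or $y_0$, by successive multiplication by the monomials
$\bar x_n/x_n-1=A_{i,aq_j^{n+r}}^{-1}$ and
$\bar y_n/y_n-1=A_{j,aq_j^{n+1}}^{-1}$. Dividing by $u_0$ or $v_0$
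gives $(*)$.

\begin{thebibliography}{GHKK}

\bibitem[FH]{FH} E. Frenkel and D. Hernandez, \emph{Weyl group symmetry
of $q$-characters}, arXiv:2211.09779.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of
$q$-characters of finite-dimensional representations of quantum affine
algebras}, Comm. Math. Phys. \textbf{216} (2001) 23--57.

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The
$q$-characters of representations of quantum affine algebras and
deformations of $W$-algebras}, Contemp. Math. \textbf{248} (1999)
163--205.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich,
\emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc.
\textbf{31} (2018) 497--608.

\bibitem[In]{In} R. Inoue, \emph{Cluster realization of Weyl groups and
$q$-characters of quantum affine algebras}, Lett. Math. Phys.
\textbf{111} (2021) 4 (arXiv:2003.04491).

\bibitem[IY]{IY} R. Inoue and T. Yamazaki, \emph{Invariants of Weyl
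group action and $q$-characters of quantum affine algebras}, Algebr.
Represent. Theory \textbf{26} (2023) 3167--3183 (arXiv:2207.09867).

\bibitem[Z]{Z} A. M. Zeitlin, \emph{The $q$-Miura transformation and
fundamental $q$-characters}, arXiv:2611.40362.

\end{thebibliography}

\end{document}
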